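\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\rz}{\mathbb{R}}

\begin{document}

\title[A short proof of the inequality for ovals]
{A short proof of the isoperimetric inequality for ovals and of the
Lieb--Thirring bound for two eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed curve of length $2\pi$ and curvature $\kappa$, the lowest
eigenvalue of $-d^2/ds^2+\kappa^2$ is at least $1$. Benguria and Loss
conjectured this, proved it with $1/2$ in place of $1$, and connected it with
the Lieb--Thirring inequality for two bound states. Suragan recently proved the
conjecture, relying on Denzler's existence and regularity theory. Here we obtain
the bound $1/2$ from one pointwise inequality, and we give a short
self-contained proof of the sharp bound, in every dimension and with the cases
of equality.
\end{abstract}

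\maketitle

\section{Introduction}

The Lieb--Thirring inequalities, introduced in \cite{LiTh75} to prove the
stability of matter, control the negative spectrum of a Schr\"odinger operator
by an integral of its potential. If $V\ge0$ and $-\lambda_1<-\lambda_2<\dots$
are the negative eigenvalues of $-d^2/dx^2-V$ on $L^2(\rz)$, the sharp
inequality for their sum is
\begin{equation}
\sum_j\lambda_j\le\frac{4}{3\sqrt3\,\pi}\int_\rz V^{3/2}\,dx .
\label{eq:LT}
\end{equation}
For one eigenvalue this goes back to Keller \cite{Ke61}. The general case was
conjectured in \cite{LiTh76} and proved by Read and Schulz \cite{ReSc26}; for
other exponents see the preprint \cite{Op26}.

In 2004 Benguria and Loss \cite{BeLo04} tied the case of two eigenvalues to
geometry. Let $C$ be a closed curve of length $2\pi$, with arclength $s$, unit
tangent $T$ and curvature $\kappa=|\dot T|\in L^2$. Let $\lambda(C)$ be the
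lowest periodic eigenvalue of $-d^2/ds^2+\kappa^2$. They showed that
(\ref{eq:LT}) for two eigenvalues would follow from the inequality
\begin{equation}
\lambda(C)\ge1
\label{eq:oval}
\end{equation}
for plane ovals, and they proved that
\begin{equation}
\lambda(C)\ge1/2 .
\label{eq:half}
\end{equation}
The constant was raised to $0.60$ and $0.81$ by Linde \cite{Li06,Li25} and to
$0.96$ by Suragan \cite{Su26a}. Burchard and Thomas \cite{BuTh05} proved that
the expected minimizers are local minimizers. Denzler \cite{De15} proved that
minimizers exist and are planar, convex and analytic. Starting from Denzler's
theorem, Suragan \cite{Su26b} obtained the complete result:

\smallskip
\noindent
{\it Inequality (\ref{eq:oval}) holds for every such curve in $\rz^n$,
$n\ge2$. Equality holds if and only if, for some linearly independent vectors
$A$ and $B$,}
\begin{equation}
T(s)=\frac{A\cos s+B\sin s}{|A\cos s+B\sin s|}.
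\label{eq:equal}
\end{equation}

In this note we give simpler proofs of (\ref{eq:half}) and of this theorem,
and we assume none of the results above. Two ingredients are borrowed and are
proved again here: a weight function of Read and Schulz, and Suragan's
comparison of half-turns with a harmonic oscillator. Our contribution is to use
the weight, together with one reflection, in place of Denzler's theory, and to
replace Suragan's main technical lemma by an explicit monotone quantity.

Section 2 contains the proof of (\ref{eq:half}). In Section 3 we prove an
inequality with boundary terms and deduce (\ref{eq:LT}) for two eigenvalues.
The sharp theorem is proved in Section 4, with one computation left to the
Appendix.

\section{Bounding the lowest eigenvalue by one half}

Let $f>0$ be the ground state of $-d^2/ds^2+\kappa^2$ and, as in
\cite{BeLo04}, put $X=fT$. Since $\dot T\perp T$,
\begin{equation}
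|\dot X|^2=\dot f^2+\kappa^2f^2 ,
\label{eq:energy}
\end{equation}
so $\lambda(C)=\int|\dot X|^2\big/\int|X|^2$. That $C$ is closed means
\begin{equation}
\int_0^{2\pi}T\,ds=0,\qquad T=X/|X| .
\label{eq:closed}
\end{equation}
For every vector $b$ we have the pointwise bound
\begin{equation}
|X-b|^2\ge\tfrac12|X|^2-|b|\,b\cdot T .
\label{eq:point}
\end{equation}
Indeed, the difference of the two sides is affine in $b\cdot T\in[-|b|,|b|]$,
and its values at the ends are $\frac12f^2+2f|b|$ and $\frac12(f-2|b|)^2$.
Take for $b$ the mean of $X$. Wirtinger's inequality, (\ref{eq:point}) and
(\ref{eq:closed}) give
$$
\int_0^{2\pi}|\dot X|^2\,ds\ge\int_0^{2\pi}|X-b|^2\,ds
\ge\frac12\int_0^{2\pi}|X|^2\,ds,
$$
which is (\ref{eq:half}).

\section{Maximizing the sum of two eigenvalues by means of a Riccati
inequality}

Let $X\in H^1([0,2\pi];\rz^n)$ have no zero in $(0,2\pi)$ and satisfy
(\ref{eq:closed}). We show that, for $0<\nu<1$,
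\begin{equation}
\int_0^{2\pi}\bigl(|\dot X|^2-\nu^2|X|^2\bigr)\,ds\ge
-\nu\tan\frac{\nu\pi}{2}\,\bigl(|X(0)|^2+|X(2\pi)|^2\bigr).
\label{eq:pinned}
\end{equation}
The argument is that of \cite{ReSc26} for two functions, rewritten for curves
in $\rz^n$ and with the boundary terms kept.

On $[0,\pi]$ the function $g(x)=\nu\tan(\nu(\pi/2-x))$ satisfies
\begin{equation}
g'+g^2=-\nu^2,\qquad g(x)g(y)+\frac{g(x)-g(y)}{x-y}\le-\nu^2 .
\label{eq:g}
\end{equation}
To check the inequality put $z=\nu(x-y)\in(-\pi,\pi)$. By the addition
formulas, the left side plus $\nu^2$ is a positive multiple of
$\cos z-z^{-1}\sin z\le0$.

Set $f=|X|$, $\kappa=|\dot T|$, $\gamma(s)=\int_0^sT$ and $d=|\gamma|$.
By (\ref{eq:closed}), $d\le\min(s,2\pi-s)$, so $(s\pm d)/2\in[0,\pi]$. Where
$d\ne0$ define
$$
p_\pm=\frac{1\pm\dot d}{2},\qquad g_\pm=g\Bigl(\frac{s\pm d}{2}\Bigr),\qquad
g_0=g\Bigl(\frac s2\Bigr),\qquad
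w=p_+^2g_++2p_+p_-g_0+p_-^2g_- .
$$
Since $p_\pm\ge0$ and $p_++p_-=1$, we have $|w|\le g(0)$. The zeros of $d$ in
$(0,2\pi)$ are isolated, and $w$ extends continuously across them with the
value $g_0$.

Write $U_\pm=p_\pm g_\pm+p_\mp g_0$, so that $w=p_+U_++p_-U_-$. With
$e=\gamma/d$ we have $\dot d=T\cdot e$, and therefore
$$
\ddot d=\dot T\cdot e+4p_+p_-/d,\qquad |\dot T\cdot e|\le2\kappa\sqrt{p_+p_-}.
$$
Denoting by $g_\pm'$, $g_0'$ the corresponding values of $g'$, we find
$$
\dot w=(U_+-U_-)\,\ddot d+p_+^3g_+'+p_-^3g_-'+p_+p_-g_0' .
$$
Moreover,
$$
(U_+-U_-)\,\dot T\cdot e+w^2\le\kappa^2+p_+p_-(U_+-U_-)^2+w^2
=\kappa^2+p_+U_+^2+p_-U_-^2 .
$$
Collecting terms and using (\ref{eq:g}), we get
\begin{align*}
\dot w+w^2-\kappa^2&\le p_+p_-(g_0'+g_0^2)+\sum_\pm p_\pm^3(g_\pm'+g_\pm^2)
+2\sum_\pm p_\pm^2p_\mp\Bigl(g_\pm g_0+\frac{g_\pm-g_0}{\pm d/2}\Bigr)\\
&\le-\nu^2(p_+^3+p_-^3+3p_+p_-)=-\nu^2 .
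\end{align*}
Since $2wf\dot f\le\dot f^2+w^2f^2$, it follows from (\ref{eq:energy}) that
$\frac{d}{ds}(wf^2)\le|\dot X|^2-\nu^2|X|^2$ almost everywhere. The function
$wf^2$ is continuous in $(0,2\pi)$ and locally absolutely continuous away from
the zeros of $d$. Integration gives (\ref{eq:pinned}).

We can now pass to the line, by the change of variables of \cite{BeLo04} in
complex form. Let $u_1,u_2\in H^1(\rz)$ be real and orthonormal in $L^2$, and
suppose first that $u=u_1+iu_2$ has no zero. Put
$s=\pi\int_{-\infty}^x|u|^2$ and $X=u^2$. Then $s$ runs over $(0,2\pi)$, $X$
vanishes at both ends, and
$$
T\,ds=\pi u^2\,dx,\qquad |\dot X|^2\,ds=\frac4\pi|u'|^2\,dx,\qquad
|X|^2\,ds=\pi|u|^6\,dx .
$$
Orthonormality gives $\int u^2\,dx=0$, which is (\ref{eq:closed}). Letting
$\nu\to1$ in (\ref{eq:pinned}) we obtain
\begin{equation}
\int_\rz|u'|^2\,dx\ge\frac{\pi^2}{4}\int_\rz|u|^6\,dx .
\label{eq:kinetic}
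\end{equation}
If $u$ has zeros, note that the locally rectifiable curve $e^{x^2}u(x)$ has
zero area, so $u-ze^{-x^2}$ has no zero for suitable, arbitrarily small,
complex $z$. Orthonormalizing its real and imaginary parts creates no zero, and
(\ref{eq:kinetic}) follows in the limit. Finally, if $u_1,u_2$ are the first
two eigenfunctions of $-d^2/dx^2-V$, maximizing the integrand over $|u|$ gives
$$
\lambda_1+\lambda_2\le\int_\rz\Bigl(V|u|^2-\frac{\pi^2}{4}|u|^6\Bigr)dx
\le\frac{4}{3\sqrt3\,\pi}\int_\rz V^{3/2}\,dx .
$$

\section{Minimizing the lowest eigenvalue over all closed curves}

Call a $2\pi$-periodic $H^1$ map $X$ into $\rz^n$ {\it admissible} if it has no
zero and satisfies (\ref{eq:closed}). Let $\Lambda$ be the infimum of
$\int|\dot X|^2\big/\int|X|^2$ over admissible maps. By Section 2,
$\lambda(C)\ge\Lambda$ for every $C$. The maps
\begin{equation}
X=A\cos s+B\sin s,\qquad\mbox{$A$, $B$ linearly independent,}
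\label{eq:ellipse}
\end{equation}
are admissible, because $X(s+\pi)=-X(s)$, and their quotient is $1$. Thus
$\Lambda\le1$, and $\lambda(C)\le1$ for the curves (\ref{eq:equal}). The theorem
will follow once we show that the infimum is attained and that every minimizer
has the form (\ref{eq:ellipse}).

\medskip
\noindent
{\it Existence.} If $\Lambda=1$ the maps (\ref{eq:ellipse}) are minimizers.
Otherwise choose $\nu$ with $\Lambda<\nu^2<1$, and a minimizing sequence with
$\int|X_k|^2=1$. Apply (\ref{eq:pinned}) with the origin of $s$ at a minimum
point of $|X_k|$. This gives
$$
2\nu\tan\frac{\nu\pi}{2}\,\min|X_k|^2\ge\nu^2-\int_0^{2\pi}|\dot X_k|^2\,ds
\longrightarrow\nu^2-\Lambda>0 .
$$
A subsequence converges weakly in $H^1$ and uniformly. Its limit has no zero,
so it is admissible and is a minimizer.

\medskip
\noindent
{\it The Euler equation.} Let $X$ be any minimizer. We replace $\rz^n$ by the
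span of the values of $X$. Being continuous with mean zero, $T$ cannot stay
parallel to a fixed vector. Hence $n\ge2$, and the derivative
$Y\mapsto\int(Y-(Y\cdot T)T)/|X|$ of the constraint is positive definite on
constant $Y$, and so is onto. There is therefore a multiplier $b\in\rz^n$ with
\begin{equation}
\ddot X+\Lambda X=\frac{b-(b\cdot T)T}{|X|} .
\label{eq:euler}
\end{equation}
In particular every minimizer is real analytic. Also $\Lambda>0$, since $X$ is
not constant. If $b=0$, periodicity and $\Lambda\le1$ force $\Lambda=1$ and
(\ref{eq:ellipse}). It remains to exclude $b\ne0$.

\medskip
\noindent
{\it The minimizer is planar and turns once.} Let $\gamma=\int_0^sT$ and let
$e$ be a unit vector. Suppose that $e\cdot\gamma$ attains its maximum at two
points $s_1\ne s_2$ of the circle. Then $e\cdot X$ vanishes at both, and
$\int_{s_1}^{s_2}e\cdot T=0$. Replacing $X$ by $X-2(e\cdot X)e$ between $s_1$
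and $s_2$ thus produces another minimizer. The two are analytic and agree on
the other arc, so they coincide. Then $e\cdot X$ vanishes on an arc, hence
everywhere, although $X$ spans $\rz^n$.

The maximum point $\sigma(e)$ is therefore unique. It follows that it depends
continuously on $e$, and that $\sigma(e)\ne\sigma(-e)$. If $n\ge3$, the sphere
is simply connected, $\sigma$ lifts to a continuous real function, and the odd
function $\sigma(e)-\sigma(-e)$ has a zero. So $n=2$. Now
$T(\sigma(e))\perp e$ shows that $\sigma$ is injective, hence a homeomorphism
between circles. By continuity, $T\circ\sigma$ is a rotation through a right
angle. Thus the angle of $T$ is strictly monotone and makes exactly one turn.

\medskip
\noindent
{\it Polar coordinates.} Assume $b\ne0$. From now on dots refer to the time
$t=\sqrt\Lambda\,s$, in which $X$ has period $P=2\pi\sqrt\Lambda\le2\pi$. Write
$X=re^{i\varphi}$, with the angle measured from $b$. We may assume that
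$\varphi$ increases and $\varphi(0)=0$ and, after multiplying $X$ by a
constant, that $|\dot X(0)|^2+|X(0)|^2=1$. With $\omega=r\dot\varphi$ and a
constant $a>0$, equation (\ref{eq:euler}) and its energy integral read
\begin{equation}
r\ddot r=\omega^2-r^2,\qquad r\dot\omega=-\dot r\omega-a\sin\varphi,\qquad
\dot r^2+\omega^2+r^2=1-2a(1-\cos\varphi).
\label{eq:polar}
\end{equation}
Here $\omega(0)>0$, since otherwise $\varphi\equiv0$ by uniqueness. Define
$h>0$ by $\varphi(h)=\pi$.

Following \cite{Su26b}, we compare $X$ with the free oscillation
$$
X(0)\cos t+\dot X(0)\sin t=R(t)e^{i\theta(t)},\qquad\theta(0)=0 .
$$
The pair $(R,\theta)$ solves (\ref{eq:polar}) with $a=0$. Furthermore $R>0$,
$\dot\theta>0$ and $\theta(t+\pi)=\theta(t)+\pi$. By (\ref{eq:polar}),
$D=R^2-r^2$ satisfies $\ddot D+4D=4a(1-\cos\varphi)$ with $D(0)=\dot D(0)=0$.
Solving for $D$ and integrating by parts,
\begin{equation}
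R(t)^2-r(t)^2=2a\int_0^t\sin^2(t-x)\,\sin\varphi(x)\,\dot\varphi(x)\,dx>0,
\qquad0<t\le h .
\label{eq:radial}
\end{equation}
Next, for $|\varphi|<\pi$, set
\begin{equation}
W=r\cos^2\frac\varphi2,\qquad q=\dot r-\omega\tan\frac\varphi2 .
\label{eq:Wq}
\end{equation}
Then
\begin{equation}
r\dot W=qW,\qquad 2r\dot q=1-q^2-3r^2 .
\label{eq:riccati}
\end{equation}
The first equation is immediate. For the second, put $k=\tan(\varphi/2)$ and
use $2r\dot k=\omega(1+k^2)$ and $k\sin\varphi=1-\cos\varphi$. The first two
equations in (\ref{eq:polar}) give
$$
2r\dot q+q^2=\dot r^2+\omega^2-2r^2+2a(1-\cos\varphi),
$$
and the third turns the right side into $1-3r^2$. Notice that $a$ does not
appear in (\ref{eq:riccati}), and that $q\le\dot r\le1$ on $[0,h)$.

\medskip
\noindent
{\it A monotone quantity.} We claim that there is a smooth function
$\mu(t,q)>0$ on $\rz^2$ such that, with $S=1+q\mu+\frac12(1-q^2)\mu_q$,
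\begin{gather}
\mu_t=\frac32R\mu_q-\frac SR,\qquad
R(0)\,\mu(0,\dot R(0))=\int_0^\pi\cos^2\frac\theta2\,dt,
\label{eq:claim1}\\
\mu_q>0,\qquad\mbox{and}\qquad S>0\quad\mbox{for $q\le1$}.
\label{eq:claim2}
\end{gather}
The function is written down in the Appendix. Using the claim,
(\ref{eq:riccati}) and (\ref{eq:radial}), we get on $(0,h)$
\begin{equation}
\cos^2\frac\varphi2+\frac{d}{dt}\bigl(W\mu(t,q)\bigr)
=W\Bigl(\frac Sr+\mu_t-\frac32r\mu_q\Bigr)
=W(R-r)\Bigl(\frac{S}{rR}+\frac32\mu_q\Bigr)>0 .
\label{eq:monotone}
\end{equation}
At $t=0$ we have $W=R(0)$ and $q=\dot R(0)$. As $t\to h$ we have $W\to0$, while
$0<\mu(t,q)\le\mu(t,1)$. Integrating (\ref{eq:monotone}) therefore yields
$$
\int_0^h\cos^2\frac\varphi2\,dt>\int_0^\pi\cos^2\frac\theta2\,dt .
$$
The same argument applies to the solution $(r(-t),-\varphi(-t))$, whose free
oscillation is $(R(-t),-\theta(-t))$ and which reaches the angle $\pi$ at time
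$P-h$. Adding the two inequalities, and using (\ref{eq:closed}) on the left and
$\theta(t+\pi)=\theta(t)+\pi$ on the right, we arrive at
$$
\frac P2=\int_{h-P}^{h}\cos^2\frac\varphi2\,dt
>\int_{-\pi}^{\pi}\cos^2\frac\theta2\,dt=\pi .
$$
This contradicts $P\le2\pi$. Hence $b=0$, and the theorem is proved.

\bigskip
\noindent
{\it Remarks:}

\medskip
\noindent
i) Denzler \cite{De15} restores compactness by allowing $X$ to vanish, and must
then classify and exclude singular minimizers. Inequality (\ref{eq:pinned})
keeps a minimizing sequence away from the origin, so neither step is needed.
Planarity and convexity of minimizers are also his results. Reflecting an arc
in a supporting line is a classical device, familiar from the isoperimetric
problem.

\medskip
\noindent
ii) The identity (\ref{eq:radial}), the system (\ref{eq:riccati}) (in linear
form, for $\sqrt W$), and the comparison of the integrals of
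$\cos^2(\varphi/2)$ and $\cos^2(\theta/2)$ are due to Suragan \cite{Su26b}. He
interpolates between the coefficients $1/r$ and $1/R$, differentiates an
integral stopped at a moving zero, and estimates the resulting kernel in three
cases by comparison with hyperbolic functions. Our $S$ is the counterpart of a
term in that kernel. Here (\ref{eq:monotone}) replaces the interpolation, and
the identity (\ref{eq:S}) below replaces the three estimates. His second
comparison, started at $\varphi=\pi$, is not needed for the theorem; it gives
further information on non-minimizing critical points, which we do not recover.

\medskip
\noindent
iii) Condition (\ref{eq:closed}) says that the origin minimizes
$b\mapsto\int|X-b|\,ds$, that is, that it is a geometric median of $X$. The
theorem is thus Wirtinger's inequality with the median in place of the mean.
The bound (\ref{eq:half}) corresponds to the classical fact that mean and
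median differ by at most one standard deviation.

\section{Appendix}

We construct $\mu$ and prove (\ref{eq:claim1}) and (\ref{eq:claim2}). For each
constant $\alpha$, the pair $(R,\theta-\alpha)$ solves (\ref{eq:polar}) with
$a=0$. Therefore, as long as $|\theta-\alpha|<\pi$, the functions
$$
\hat W=R\cos^2\frac{\theta-\alpha}{2},\qquad
\hat q=\dot R-R\dot\theta\tan\frac{\theta-\alpha}{2}
$$
solve (\ref{eq:riccati}) with $R$ in place of $r$. We call them free solutions.
Given $(t,q)$, exactly one $\alpha$ with $|\theta(t)-\alpha|<\pi$ has
$\hat q(t)=q$. Let $t_*>t$ be the time at which $\theta=\alpha+\pi$. Both
$\alpha$ and $t_*$ are smooth functions of $(t,q)$. Define
\begin{equation}
\mu(t,q)=\frac1{\hat W(t)}\int_t^{t_*}\cos^2\frac{\theta(x)-\alpha}{2}\,dx .
\label{eq:mu}
\end{equation}
Along a free solution $\frac{d}{dt}(\hat W\mu)=-\hat W/R$, which by
(\ref{eq:riccati}) is the first equation in (\ref{eq:claim1}). The second is
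the case $\alpha=0$, $t_*=\pi$ of (\ref{eq:mu}).

Put $\vartheta=(\theta(x)-\theta(t))/2$ and
$\xi=\tan\frac{\theta(t)-\alpha}{2}=(\dot R-q)/(R\dot\theta)$, where $R$,
$\dot R$ and $\dot\theta$ are taken at $t$. The function
$F=\cos\vartheta-\xi\sin\vartheta$ vanishes at $x=t_*$, and both $F$ and
$\sin\vartheta$ are positive for $t<x<t_*$. Thus
\begin{equation}
\mu=\frac1R\int_t^{t_*}F^2\,dx,\qquad
\mu_q=\frac{2}{R^2\dot\theta}\int_t^{t_*}F\sin\vartheta\,dx>0 .
\label{eq:muq}
\end{equation}

Only the sign of $S$ remains. For $0\le q\le1$ it is clear that $S\ge1$. For
$q<0$ we follow the free solution through $(t,q)$. From (\ref{eq:claim1}) and
$S_q=\mu+\frac12(1-q^2)\mu_{qq}$ we get
$$
S_t=q\mu_t+\tfrac12(1-q^2)\mu_{tq}
=\frac32R\,(q\mu_q+S_q-\mu)-\frac1R\Bigl(qS+\tfrac12(1-q^2)S_q\Bigr).
$$
Together with (\ref{eq:riccati}) this gives
\begin{equation}
\frac{d}{dt}\bigl(\hat W\,S(t,\hat q)\bigr)
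=-\frac32R\,\hat W\,(\mu-\hat q\mu_q),
\label{eq:S}
\end{equation}
so $\hat WS$ decreases strictly while $\hat q<0$. If $\hat q$ reaches $0$
before $t_*$, then $S>0$ at the first such time, and hence also at the start.
Otherwise $\hat WS$ decreases all the way to $t_*$, where its limit is $0$.
Indeed, near $t_*$ we have $\xi\ge0$ and $0\le F\le1$, so $\mu,\mu_q\to0$ by
(\ref{eq:muq}), while $\hat W\to0$ and $\hat q^2\hat W$ stays bounded. In both
cases $S(t,q)>0$, and the claim is proved.

\end{document}
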